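\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\R}{{\mathbb{R}}}

\title[Noncommutative tori and Denjoy homeomorphisms]{A short proof
  that simple higher dimensional noncommutative tori are
  transformation group C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $A_{\theta}$ be a simple noncommutative torus of dimension $d \geq 3$.
Itz\'{a}-Ortiz and Phillips showed that,
unless $d$ is even and the entries of $\theta$ lie in a quadratic field,
$A_{\theta}$ is the crossed product by a minimal time $t$ map
of the suspension flow over the minimal set of a Denjoy homeomorphism.
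We give a short proof, in which the dynamical system is read off from
a basis of $K_0 (A_{\theta})$.
We then show that a time change of the flow handles the excluded case.
\end{abstract}

\maketitle

\section{Introduction}

A real skew symmetric $d \times d$ matrix $\theta$ determines the
noncommutative torus $A_{\theta}$,
the universal C*-algebra on unitaries $u_1, \ldots, u_d$ with
\[
u_k u_j = \exp (2 \pi i \theta_{j, k}) u_j u_k.
\]
Call $\theta$ \emph{nondegenerate} if $\theta x \notin \Q^d$
for every nonzero $x \in \Q^d$.
This happens exactly when $A_{\theta}$ is simple,
and then $A_{\theta}$ has a unique tracial state $\tau$.
(See~\cite{Sl}, or Lemma~1.7 and Theorem~1.9 of~\cite{Ph1}.)
Itz\'{a}-Ortiz and Phillips~\cite{IP} realized such an algebra
as the crossed product by a minimal homeomorphism of a
compact connected one dimensional space
whenever $\tau_* (K_0 (A_{\theta}))$ has rank at least~$3$.
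They showed that this condition holds if $d$ is odd,
and also if $d \geq 4$ and no quadratic field contains
all the entries of $\theta$.

We give a simpler proof of their theorem.
We use the same class of dynamical systems
and the same classification theorems,
so the problem is to produce a system with prescribed K-theory.
A Denjoy system is made by cutting the circle along orbits of a rotation,
and the cut points are dictated by the traces of a basis of $K_0$.
These points must lie on different orbits,
although $\tau_*$ may have a large kernel.
In~\cite{IP} this is arranged by splitting a complement of $\Z [1]$
into three summands,
adding cut points built from powers of a large integer,
separating the orbits case by case, and changing basis a second time.
We replace all of this by one observation:
there is a basis $[1], e_0, \ldots, e_n$ such that
a rational linear functional sends $\tau_* (e_j)$ to $j$.
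The orbits are then different because
$0, 1, \ldots, n - 1$ are different modulo~$n$.

The K-theory computations which \cite{IP} takes from
\cite{PSS} and~\cite{It} are also proved here.
They become short because the trace is needed only modulo $\Z$,
where it is a rotation number in the sense of Exel~\cite{Ex}.
We learned this way of using rotation numbers from~\cite{Ph2}.

Section~\ref{S:Main} contains the construction,
and Section~\ref{S:Rank} checks the rank condition.
Together they prove the theorem of~\cite{IP}.
Section~\ref{S:Quad} is a supplement, not used in that proof.
It treats the quadratic case, which was left out of~\cite{IP}.

\section{Construction of the dynamical systems}\label{S:Main}

We begin with the choice of basis.

\begin{lem}\label{L:Basis}
Let $G = \Z e \oplus H$ be a free abelian group of rank $n + 2 \geq 3$,
and let $\omega \colon G \to \R$ be a homomorphism
with $\omega (e) = 1$ and $\omega (G) \not\subset \Q$.
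Then $G$ has a basis $e, e_0, \ldots, e_n$
for which the numbers $\beta_j = \omega (e_j)$ satisfy:
\begin{enumerate}
\item\label{B1}
$\beta_0 > 0$ and $\beta_n / \beta_0$ is irrational.
\item\label{B2}
$\beta_0, \ldots, \beta_{n - 1}$ are distinct modulo
$\Z \beta_0 + \Z \beta_n$.
\item\label{B3}
If $\omega (G)$ has rank at least $3$,
then $1, \beta_0, \beta_n$ are linearly independent over $\Q$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a $\Q$-linear map $\lambda \colon \R \to \Q$
with $\lambda (1) = 0$ and $\lambda \circ \omega \neq 0$.
Finitely generated subgroups of $\Q$ are cyclic,
so after rescaling we have $\lambda (\omega (H)) = \Z$.
Take $x_1 \in H$ with $\lambda (\omega (x_1)) = 1$,
and a basis $x_0, x_2, \ldots, x_n$ for the kernel of
$\lambda \circ \omega |_H$.
If $\omega (G)$ has rank at least $3$,
then $\omega$ does not map this kernel into $\Q$,
and we number its basis so that $\omega (x_0)$ is irrational.
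With $m \in \Z$ large enough to make $\beta_0 > 0$, set
\[
e_0 = x_0 + m e, \qquad e_1 = x_1, \qquad
e_j = x_j + j x_1 \quad (2 \leq j \leq n).
\]
Then $e, e_0, \ldots, e_n$ is a basis, and
\[
\lambda (\beta_j) = j \qquad (0 \leq j \leq n).
\]
Since $\lambda$ vanishes on $\Q + \Q \beta_0$ but not on $\beta_n$,
we get (\ref{B1}) and~(\ref{B3}).
Since $\lambda (\Z \beta_0 + \Z \beta_n) = n \Z$, we get~(\ref{B2}).
\end{proof}

\begin{dfn}\label{D:System}
Let $\beta_0, \ldots, \beta_n$ satisfy
(\ref{B1}) and~(\ref{B2}) of Lemma~\ref{L:Basis}.
Set
\[
t = \beta_0, \qquad \gamma_j = \beta_j / t, \qquad \alpha = \gamma_n,
\qquad Q = \bigcup_{j = 0}^{n - 1} (\gamma_j + \Z + \Z \alpha).
\]
Thus $\gamma_0 = 1$, and $Q / \Z$ consists of exactly $n$ orbits
of the irrational rotation by $\alpha$ on $\R / \Z$.
Inserting intervals of summable length at the points of $Q / \Z$
turns the rotation into a Denjoy homeomorphism.
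(See Section~3 of~\cite{PSS}.)
Its minimal set $Y$ is a Cantor set,
namely the circle with each point of $Q / \Z$ doubled.
Following~\cite{IP}, we call the restriction $g \colon Y \to Y$
a \emph{restricted Denjoy homeomorphism} with \emph{cut number}~$n$.
Its \emph{suspension flow} is given by
\[
X = (Y \times \R) \big/ \big( (y, s + 1) \sim (g (y), s) \big),
\qquad h_v ([y, s]) = [y, s + v].
\]
\end{dfn}

Let $\pi \colon Y \to \R / \Z$ be the map which undoes the doubling.
It is one to one off a countable set,
so $g$ has a unique invariant probability measure $\mu$,
the lift of Lebesgue measure.
Let $\nu$ be the flow invariant measure $d \mu \, d s$ on $X$.
Since $g$ is minimal, $\mu$ and $\nu$ have full support.
The space $X$ is compact, metrizable,
and locally the product of a Cantor set and an interval,
hence one dimensional.
It is connected because its flow lines are dense.

We keep this notation for the next three lemmas.
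The first uses the same torus factor as~\cite{IP}.

\begin{lem}\label{L:Min}
If $1, t, t \alpha$ are linearly independent over $\Q$,
then $h_t$ is uniquely ergodic and minimal.
\end{lem}

\begin{proof}
The map $[y, s] \mapsto (s, \, \pi (y) + s \alpha)$
from $X$ onto $(\R / \Z)^2$ carries $h_t$ to translation by $(t, t \alpha)$,
which is uniquely ergodic by the Kronecker-Weyl Theorem.
So it sends every $h_t$-invariant probability measure to Haar measure.
Over the complement of countably many lines, which form a Haar null set,
the map is a Borel isomorphism.
Hence $\nu$ is the only $h_t$-invariant probability measure.
A nonempty closed invariant set carries such a measure,
and so contains the support $X$ of $\nu$.
\end{proof}

Identify $C (Y, \Z)$ with the group of right continuous
step functions $\R \to \Z$ of period $1$ whose jumps lie in $Q$.
Composition with $g$ becomes translation by $\alpha$.
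For $q \in Q$ define
\[
f_q (x) = \lfloor x \rfloor - \lfloor x - q \rfloor.
\]
Then $f_q \in C (Y, \Z)$, $\int f_q \, d \mu = q$, and $f_1 = 1$.
The next lemma is a form of Theorem~5.3 of~\cite{PSS}.

\begin{lem}\label{L:Coinv}
The classes of $f_{\gamma_0}, \ldots, f_{\gamma_n}$ are a basis for
\[
C (Y, \Z) / \{ f - f \circ g \colon f \in C (Y, \Z) \}.
\]
\end{lem}

\begin{proof}
For $q \notin \Z$, the only jumps of $f_q$ on $\R / \Z$
are $+ 1$ at $0$ and $- 1$ at $q$.
Removing jumps one at a time until a constant remains,
we see that the $f_q$ generate $C (Y, \Z)$.
The identities
$f_{q + 1} = f_q + f_1$
and $f_{q + \alpha} = f_q \circ g^{-1} + f_{\alpha}$
now show that the given classes generate the quotient.

Suppose $\sum_{j = 0}^n c_j f_{\gamma_j} = f - f \circ g$.
For $0 < j < n$, adding the jumps of each side
along the orbit of $\gamma_j$ in $\R / \Z$ gives $c_j = 0$.
Integration then gives $c_0 + c_n \alpha = 0$, so $c_0 = c_n = 0$.
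\end{proof}

We use Theorems V.12 and~VI.11 of~\cite{Ex} in the following form,
which can be found in Section~1 of~\cite{Ph2}.

\begin{thm}[Exel]\label{T:Exel}
Let $h$ be a homeomorphism of a compact connected metric space $M$,
let $\sigma$ be the tracial state on $C^* (\Z, M, h)$
given by an invariant probability measure $\rho$,
and let $\partial \colon K_0 (C^* (\Z, M, h)) \to K^1 (M)$
be the Pimsner-Voiculescu boundary map.
Suppose $\partial b = [u]$,
where $u \in C (M)$ is unitary and $u \circ h = \exp (2 \pi i a) u$
with $a \in C (M, \R)$.
Then $\sigma_* (b) \in \int a \, d \rho + \Z$.
\end{thm}

The following computation could also be deduced from
Theorem~1.12 of~\cite{It}.

\begin{lem}\label{L:KTh}
Let $B = C^* (\Z, X, h_t)$,
and let $\sigma$ be the tracial state given by $\nu$.
Then $K_1 (B) \cong \Z^{n + 2}$,
and $K_0 (B)$ has a basis $[1], b_0, \ldots, b_n$
with $\sigma_* (b_j) = \beta_j$.
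\end{lem}

\begin{proof}
The closed set $Y \times \{ 0 \} \subset X$
has complement $Y \times (0, 1)$,
and gives the usual exact sequence of a mapping torus,
\[
0 \longrightarrow K^0 (X) \longrightarrow C (Y, \Z)
\xrightarrow{\, 1 - g^* \,} C (Y, \Z)
\xrightarrow{\, f \mapsto [u_f] \,} K^1 (X) \longrightarrow 0,
\]
where $u_f ([y, s]) = \exp (2 \pi i s f (y))$ for $0 \leq s \leq 1$.
So $K^0 (X) = \Z [1]$ by minimality of $g$,
and Lemma~\ref{L:Coinv} gives a basis for $K^1 (X) \cong \Z^{n + 1}$.
As $h_t$ is homotopic to the identity,
the Pimsner-Voiculescu sequence~\cite{PV} reduces to
\[
0 \longrightarrow K^i (X) \longrightarrow K_i (B)
\stackrel{\partial}{\longrightarrow} K^{1 - i} (X) \longrightarrow 0
\qquad (i = 0, 1).
\]
Thus $K_1 (B) \cong \Z^{n + 2}$,
and $[1], b_0, \ldots, b_n$ is a basis for $K_0 (B)$
whenever $\partial b_j = [u_{f_{\gamma_j}}]$ for all $j$.

For $f \in C (Y, \Z)$,
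set $\widetilde{f} ([y, s]) = f (y)$ for $0 \leq s < 1$.
This is the rate at which $u_f$ winds along the flow,
so $u_f \circ h_t = \exp (2 \pi i a) u_f$ with
$a = \int_0^t \widetilde{f} \circ h_v \, d v$.
The function $a$ is continuous because $f$ is locally constant,
and invariance of $\nu$ gives
\[
\int a \, d \nu = t \int \widetilde{f} \, d \nu = t \int f \, d \mu.
\]
Taking $f = f_{\gamma_j}$ and using Theorem~\ref{T:Exel},
we get $\sigma_* (b_j) \in \beta_j + \Z$.
Now adjust $b_j$ by a multiple of $[1]$.
\end{proof}

It remains to recall two standard facts about $A_{\theta}$.
The first is Theorems 2.2 and~3.1 of~\cite{El}.
(See Theorem~3.9 of~\cite{Ph1} for the class of the identity,
and Section~2 of~\cite{Ch} for the formulation with Pfaffians.)

\begin{thm}[Elliott]\label{T:Elliott}
Let $\theta$ be nondegenerate.
Both $K_0 (A_{\theta})$ and $K_1 (A_{\theta})$
are free abelian of rank $2^{d - 1}$,
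and $\Z [1]$ is a direct summand in $K_0 (A_{\theta})$.
The group $\tau_* (K_0 (A_{\theta}))$ is generated by $1$
and the Pfaffians of the principal submatrices of $\theta$ of even size.
In particular, it contains the entries of $\theta$.
\end{thm}

The second is the consequence of classification theory
which is also used in~\cite{IP}.

\begin{thm}\label{T:Class}
Let $\theta$ be nondegenerate.
Let $B$ be the crossed product by a minimal uniquely ergodic homeomorphism
of an infinite compact metric space of finite covering dimension,
and let $\sigma$ be its tracial state.
Suppose that $K_1 (A_{\theta}) \cong K_1 (B)$,
and that there is a group isomorphism
$\psi \colon K_0 (A_{\theta}) \to K_0 (B)$
with $\psi ([1]) = [1]$ and $\sigma_* \circ \psi = \tau_*$.
Then $A_{\theta} \cong B$.
\end{thm}

\begin{proof}
These are simple separable unital nuclear C*-algebras in the UCT class.
The algebra $A_{\theta}$ has tracial rank zero by Section~3 of~\cite{Ph1}.
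Since $\theta$ has an irrational entry, $\sigma_*$ has dense range,
so $B$ has tracial rank zero by Theorem~4.6 of~\cite{LP}.
In both algebras the trace therefore determines the order on $K_0$
(Theorem~6.8 of~\cite{Ln1}).
So $\psi$ is an order isomorphism,
and Lin's classification theorem, Theorem~5.2 of~\cite{Ln2}, applies.
\end{proof}

One can avoid the preprint~\cite{Ph1} here.
Both algebras are $\mathcal{Z}$-stable,
by \cite{BKR} and~\cite{TW1} for $A_{\theta}$ and by~\cite{TW2} for $B$,
so Corollary~D of~\cite{CETWW} may be used instead.

\begin{thm}[Itz\'{a}-Ortiz and Phillips]\label{T:Main}
Let $\theta$ be nondegenerate,
and assume that $\tau_* (K_0 (A_{\theta}))$ has rank at least $3$.
Then there are a restricted Denjoy homeomorphism
with cut number $2^{d - 1} - 2$ and an irrational $t > 0$
such that the time $t$ map $h_t \colon X \to X$ of its suspension flow
is minimal and uniquely ergodic,
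and $A_{\theta} \cong C^* (\Z, X, h_t)$.
\end{thm}

\begin{proof}
By Theorem~\ref{T:Elliott}, we may apply Lemma~\ref{L:Basis}
with $G = K_0 (A_{\theta})$, $e = [1]$, $\omega = \tau_*$,
and $n = 2^{d - 1} - 2$.
Form the system of Definition~\ref{D:System}.
Since $(1, t, t \alpha) = (1, \beta_0, \beta_n)$,
the number $t$ is irrational and Lemma~\ref{L:Min} applies.
By Lemma~\ref{L:KTh},
the hypotheses of Theorem~\ref{T:Class} hold
with $\psi ([1]) = [1]$ and $\psi (e_j) = b_j$.
\end{proof}

\section{The rank condition}\label{S:Rank}

The next proposition, and the decomposition $\theta = C + \beta D$,
are from~\cite{IP}.
In place of the symplectic normal form used there,
we need only the independence of three rows of $D$.

\begin{prp}\label{P:Rank}
Let $\theta$ be nondegenerate,
and assume that $\tau_* (K_0 (A_{\theta}))$ has rank at most $2$.
Then $d$ is even.
If $d \geq 4$, the entries of $\theta$ lie in a quadratic field.
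\end{prp}

\begin{proof}
Choose an irrational $\beta$
with $\tau_* (K_0 (A_{\theta})) \subset \Q + \Q \beta$.
By Theorem~\ref{T:Elliott}, $\theta = C + \beta D$
with $C$ and $D$ rational and skew symmetric.
If $x \in \Q^d$ and $D x = 0$, then $\theta x \in \Q^d$, so $x = 0$.
Thus $D$ is invertible, and $d$ is even.

Let $d \geq 4$, and renumber so that $D_{1, 2} \neq 0$.
The first three rows of $D$ are linearly independent, so for some $l$,
\[
D_{1, 2} D_{3, l} - D_{1, 3} D_{2, l} + D_{2, 3} D_{1, l} \neq 0.
\]
This expression vanishes for $l \leq 3$,
and for $l \geq 4$ it is the Pfaffian of the submatrix of $D$
with indices $1, 2, 3, l$.
The corresponding Pfaffian of $\theta$ is therefore
a rational polynomial in $\beta$ of degree exactly $2$.
It lies in $\Q + \Q \beta$ by Theorem~\ref{T:Elliott},
so $\Q + \Q \beta$ is a quadratic field.
\end{proof}

\begin{cor}[Itz\'{a}-Ortiz and Phillips]\label{C:Main}
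Let $\theta$ be nondegenerate.
Assume either that $d$ is odd,
or that $d \geq 4$ and no quadratic field
contains all the entries of $\theta$.
Then the conclusion of Theorem~\ref{T:Main} holds.
In particular, $A_{\theta} \cong C^* (\Z, X, h)$ with $h$ minimal
and $X$ compact, connected, metrizable, one dimensional,
and locally the product of a Cantor set and an interval.
\end{cor}

\begin{proof}
By Proposition~\ref{P:Rank}, the rank is at least $3$.
\end{proof}

\section{The quadratic case}\label{S:Quad}

The systems above never give rank $2$.
Indeed, $1, t, t \alpha$ are traces of $K_0$-classes,
and if $h_t$ is minimal then the torus factor forces them to be independent.
We remove this obstruction by changing the speed of the flow.
Destroying eigenvalues in this way is a classical idea,
going back to von Neumann;
see~\cite{FLL} for much finer results on step roof functions over rotations.

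\begin{thm}\label{T:All}
Let $\theta$ be nondegenerate, with $d \geq 3$.
Then $A_{\theta} \cong C^* (\Z, X, h)$
for a minimal uniquely ergodic homeomorphism $h$
of the suspension space $X$ of a restricted Denjoy homeomorphism.
\end{thm}

\begin{proof}
Since $\theta$ has an irrational entry,
we can apply Lemma~\ref{L:Basis} and Definition~\ref{D:System} as before.
We have $n = 2^{d - 1} - 2 \geq 2$, so $\gamma_1 \notin \Z + \Z \alpha$.
Set $\varphi = f_{\gamma_1} - \gamma_1$, so that $| \varphi | \leq 1$.
For $| \varepsilon | < 1$, the function $r = 1 + \varepsilon \varphi$
is positive and locally constant on $Y$, with integral $1$.
Redefine $X$ and the flow $(h_v)$
using the identification $(y, s + r (y)) \sim (g (y), s)$.
Rescaling the intervals $[0, r (y)]$ shows that $X$
is unchanged up to homeomorphism.
Since $g$ is uniquely ergodic, $\nu = d \mu \, d s$
is the only probability measure invariant under the whole flow.

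Lemma~\ref{L:KTh} remains true.
In its proof, for $0 \leq s < r (y)$ take
\[
u_f ([y, s]) = \exp (2 \pi i s f (y) / r (y)),
\qquad \widetilde{f} ([y, s]) = f (y) / r (y),
\]
and note that still $\int \widetilde{f} \, d \nu = \int f \, d \mu$.
By Theorem~\ref{T:Class}, it suffices to choose $\varepsilon$
so that $h_t$ is minimal and uniquely ergodic.

We first make $h_t$ ergodic for $\nu$.
If it is not, then the compact group $\R / t \Z$ acts nontrivially,
through the flow, on the $h_t$-invariant functions in $L^2 (\nu)$.
So the flow has an eigenfunction
$[y, s] \mapsto \exp (2 \pi i k s / t) \xi (y)$,
where $k \in \Z \setminus \{ 0 \}$
and $\xi \in L^2 (\mu)$ is a nonzero solution of
\begin{equation}\label{Eq:Eig}
\xi \circ g = \exp \big( 2 \pi i k (1 + \varepsilon \varphi) / t \big) \xi.
\end{equation}
For $k \neq 0$ and $\eta$ in a countable dense subset of $L^2 (\mu)$,
let $E_{k, \eta}$ be the set of $\varepsilon \in \R$
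for which (\ref{Eq:Eig}) has a solution
with $\| \xi \| \leq 1$ and $| \langle \xi, \eta \rangle | \geq 1$.
These sets cover all values of $\varepsilon$ for which $h_t$ is not ergodic,
and they are closed by weak compactness of the unit ball.

Suppose $E_{k, \eta}$ contains an interval.
Then it contains two points differing by $t / (k m)$
for some positive integer $m$.
The corresponding solutions have constant modulus, since $g$ is ergodic,
and their quotient $\zeta$ satisfies
$\zeta \circ g = \exp (2 \pi i \varphi / m) \zeta$.
As $f_{\gamma_1}$ takes integer values,
$\zeta^m \circ g = \exp (- 2 \pi i \gamma_1) \zeta^m$.
But the eigenvalues of $g$ on $L^2 (\mu)$ are those of rotation by $\alpha$,
and $\gamma_1 \notin \Z + \Z \alpha$, a contradiction.
So each $E_{k, \eta}$ is nowhere dense,
and Baire's Theorem gives $\varepsilon \in (-1, 1)$
for which $h_t$ is ergodic.

Unique ergodicity follows by a standard averaging argument.
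Let $W$ be the set of points whose forward $h_t$-orbits
are equidistributed for $\nu$.
It is flow invariant, and $\nu (W) = 1$ by the Ergodic Theorem.
If $\rho$ is any $h_t$-invariant probability measure,
then $t^{-1} \int_0^t (h_v)_* \rho \, d v$ is flow invariant,
hence equal to $\nu$.
Thus $\rho (W) = 1$, and dominated convergence gives $\rho = \nu$.
Finally, $\nu$ has full support,
so $h_t$ is minimal as in Lemma~\ref{L:Min}.
\end{proof}

\end{document}
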